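# A root count shows that P(−2,3,q) is not concordant to a sum of algebraic knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alfieri used knot Floer homology to prove that no pretzel knot P(−2,3,q), with q ≥ 7 odd, is concordant to a sum of algebraic knots. We give a short proof using only the Alexander polynomial. The polynomial of the pretzel knot has exactly one root in the open unit disc, and that of a sum of algebraic knots has none. The Fox–Milnor condition forbids a total of one. The proof also covers topological concordance and sums with negative coefficients.

## 1. Introduction

Write $K_q=P(-2,3,q)$. An *algebraic knot* is the link of a unibranch plane curve singularity.

### Previous results

Alfieri [1, Theorem 1.1] proved that, for odd $q\ge7$, the knot $K_q$ is not smoothly concordant to a connected sum of algebraic knots. His proof uses:

- the knot Floer complexes of L-space knots;
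- the invariant $\Upsilon$, and Wang's theorem on its first singularity for algebraic knots;
- a new Floer invariant $\eta_C$, its additivity, and its computation from the semigroup of a singularity;
- a final comparison of $\tau$ with the signature.

Alfieri, Kang and Stipsicz [2] used Floer homology of double branched covers to show that sums of the $K_q$ are not smoothly concordant to linear combinations of torus knots and quasi-alternating knots. Borodzik and Teragaito [3] used $\Upsilon$ to show that the members of a different family of L-space knots are not smoothly concordant to linear combinations of algebraic knots.

### What is new

We prove the following stronger form of Alfieri's theorem, with no Floer theory, semigroups, signatures or case analysis.

**Theorem.** *Let $q\ge7$ be odd. Let $J$ be a knot whose Alexander polynomial is monic and has all its roots on the unit circle. Then $K_q$ is not concordant to $J$, smoothly or topologically (locally flatly).*

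*In particular, $K_q$ is not concordant to any connected sum of algebraic knots and mirror images of algebraic knots.*

The tools are classical. Roots of Alexander polynomials were used to obstruct concordance to alternating knots by Friedl, Livingston and Zentner [6], and to L-space knots by Yozgyur [14]. The perturbation in Step 1 below is Salem's device [13]. Hironaka [7, 8] studied the Alexander polynomials of these pretzel knots and showed that they have a Salem factor after the substitution $t\mapsto -t$. Her result implies our root count, but we prove the count directly and need nothing about irreducible factors.

The contribution of this note is the observation that this one count proves Alfieri's theorem. To my knowledge this has not been noted before.

## 2. Three facts about Alexander polynomials

We normalize the Alexander polynomial $\Delta_K$ to lie in $\mathbb Z[t]$, with nonzero constant term and positive leading coefficient. It is multiplicative under connected sum, and unchanged by mirroring or reversal. For a polynomial $f$ with $f(0)\neq0$, put
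$$f^*(t)=t^{\deg f}f(1/t).$$
Roots are always counted with multiplicity.

**(a) The Fox–Milnor condition** ([5]; see also [10, Chapter 8]). If $K$ and $J$ are smoothly or topologically concordant, then
$$\Delta_K\Delta_J=\pm ff^*$$
for some $f\in\mathbb Z[t]$ with $f(0)\ne0$.

**(b) Algebraic knots.** Every algebraic knot is obtained from the unknot by repeated cabling [4]. By Seifert's formula [10, Theorem 6.15], the $(m,n)$-cable of a knot $L$ has Alexander polynomial
$$\Delta_L(t^m)\,\frac{(t^{mn}-1)(t-1)}{(t^m-1)(t^n-1)}.$$
By induction, the Alexander polynomial of an algebraic knot is monic and has all its roots on the unit circle. The same then holds for connected sums of algebraic knots and their mirrors. So the second assertion of the Theorem follows from the first.

**(c) The pretzel knots.** For odd $q\geq 1$, the polynomial $\Delta_q=\Delta_{K_q}$ satisfies
$$(t+1)\,\Delta_q(t)=(t^3-t^2+1)+t^{q+1}(t^3-t+1).\tag{1}$$
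In particular, $\Delta_q$ is monic.

This formula is well known (see [7]). For completeness, here is the skein computation, which is also used in [1]. In the standard diagram of $K_q$ all crossings are positive. The strands are parallel in the two odd columns and antiparallel in the two-crossing column. Changing a crossing in the latter column gives $T_{2,3}\mathbin{\#}T_{2,q}$, and smoothing it gives the closed 2-braid $T_{2,q+3}$. The Conway-normalized Alexander polynomial of $T_{2,n}$ is
$$t^{-(n-1)/2}\,\frac{t^n-(-1)^n}{t+1}.$$
Multiplying the skein relation $\Delta_+=\Delta_-+(t^{1/2}-t^{-1/2})\Delta_0$ by $(t+1)t^{(q+3)/2}$ therefore gives
$$(t+1)\Delta_q(t)=t(t^2-t+1)(t^q+1)+(t-1)(t^{q+3}-1),$$
which expands to (1).

## 3. Proof of the Theorem

Let $\mathbb D=\{t\in\mathbb C:|t|<1\}$.

**Step 1: $\Delta_q$ has exactly one root in $\mathbb D$.**

By (1) we have $\Delta_q(0)=1$. Differentiating (1) at $t=-1$ gives
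$$\Delta_q(-1)=6-q<0.$$
So $\Delta_q$ has a root in the interval $(-1,0)$.

For the upper bound, put $A=t^3-t^2+1$, so that the right side of (1) is $A+t^{q+1}A^*$. The cubic $A$ is positive on $[0,\infty)$ and increasing on $(-\infty,0]$, and $A(-1)=-1$. So it has just one real root, which is simple and lies in $(-1,0)$. The other two roots are complex conjugates. They have modulus greater than 1, because the product of all three roots is $-1$.

On the unit circle $|A^*|=|A|>0$. By Rouché's theorem, for $0<s<1$ the polynomial
$$A+s\,t^{q+1}A^*$$
has as many roots in $\mathbb D$ as $A$ does, namely one. Let $s\to1$. Since roots vary continuously and $\mathbb D$ is open, $(t+1)\Delta_q$ has at most one root in $\mathbb D$.

**Step 2: one root contradicts the Fox–Milnor condition.**

Suppose that $K_q$ is concordant to $J$, and write $\Delta_q\Delta_J=\pm ff^*$ as in (a). The left side is monic, so the leading and constant coefficients of $f$ are both $\pm1$. Hence the roots $\alpha_1,\dots,\alpha_d$ of $f$ satisfy
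$$|\alpha_1|\cdots|\alpha_d|=1.\tag{2}$$

The roots of $ff^*$ come in the pairs $\alpha_i,\alpha_i^{-1}$. A pair contributes one root in $\mathbb D$ if $|\alpha_i|\ne1$, and none otherwise. By Step 1 and the hypothesis on $J$, the product $\Delta_q\Delta_J$ has exactly one root in $\mathbb D$. So exactly one factor in (2) differs from 1, which is impossible. ∎

The hypothesis $q\ge7$ was used only in the inequality $6-q<0$. It is sharp, since $K_1,K_3,K_5$ are the algebraic knots $T_{2,5},T_{3,4},T_{3,5}$.

## 4. A by-product: linear independence

This section is not needed for the Theorem. Borodzik and Teragaito [3, Section 1] note that their methods do not decide whether their knots generate a $\mathbb Z^\infty$ summand modulo algebraic knots. For the knots $K_q$, the root count settles the corresponding question.

We use one more classical fact. Let $\omega$ be a nonreal point of the unit circle, and let $j_\omega(K)$ be half the jump at $\omega$ of the Levine–Tristram signature function of $K$. Then $j_\omega$ is a homomorphism from the smooth or topological concordance group to $\mathbb Z$. It vanishes on $K$ if $\Delta_K(\omega)\ne0$, and it equals $\pm1$ if $\omega$ is a simple root of $\Delta_K$ [9, 11, 12].

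**Corollary.** *Let $\mathcal C$ be the smooth or topological concordance group, and let $\mathcal A$ be the subgroup generated by algebraic knots. The knots $K_7,K_9,K_{11},\dots$ form a basis of a free direct summand of $\mathcal C/\mathcal A$.*

*Proof.* Let $\lambda\in(-1,0)$ be the root of $\Delta_q$ found in Step 1. Since $\Delta_q^*=\Delta_q$, the only roots of $\Delta_q$ off the unit circle are $\lambda$ and $1/\lambda$, and both are simple.

Let $m\in\mathbb Z[t]$ be the monic minimal polynomial of $\lambda$. If all its roots were negative, we would have $m(1)>1$. But $m(1)$ divides $\Delta_q(1)=1$. So $\lambda$ has a Galois conjugate $\omega_q$ on the unit circle. Being conjugate to $\lambda$, the number $\omega_q$ is a simple root of $\Delta_q$. For the same reason it is not $\pm1$, and by (b) it is not a root of the Alexander polynomial of any algebraic knot.

For odd $r\ge 7$ with $r\ne q$, subtracting two instances of (1) gives
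$$(\lambda+1)\Delta_r(\lambda)=(\lambda^{r+1}-\lambda^{q+1})(\lambda^3-\lambda+1)\ne0,$$
where the last factor is positive because $-1<\lambda<0$. Hence $\Delta_r(\omega_q)\ne0$.

In particular the $\omega_q$ are distinct, so only finitely many $j_{\omega_q}$ are nonzero on a given knot. Together they define a homomorphism
$$\mathcal C/\mathcal A\longrightarrow\bigoplus_{q\ge7\text{ odd}}\mathbb Z$$
that sends $K_q$ to plus or minus the $q$-th basis vector. The Corollary follows. ∎
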